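# Magnetization switching in circular Ising grains: exact asymptotics with nucleation at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-field lifetime of a large circular kinetic Ising grain to leading exponential order, at every temperature below $T_c$ and for every boundary field. This gives the switching field for long waiting times throughout the single-droplet and multidroplet regions. We prove that the switching field of a grain with a free boundary passes through a maximum, falls below its infinite-size value, and then rises to it.

---

This paper concerns the reversal of a single-domain ferromagnetic grain when droplets of the stable phase can form on its boundary. Kolesik *et al.* [1] studied the problem by simulation, and Richards *et al.* [2] developed a heuristic droplet theory for it. Rigorous results at fixed $T<T_c$ cover the infinite plane [3] and boxes whose boundary repels the droplets completely [4]. For diluted lattices there is an upper bound on the lifetime [5]. Free boundaries were treated by Cirillo and Lebowitz [6], for a fixed square in the limit $T\to0$. Here we prove matching upper and lower bounds at every $T<T_c$, for a curved boundary with an arbitrary boundary field.

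The grain $\Lambda$ consists of the sites of the square lattice in a disc of diameter $L$. Let $\Omega$ be the set of its sites that have a nearest neighbor outside. As in Ref. [1], with applied field $H=-h<0$,
$$
\mathcal H=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j+h\sum_i\sigma_i-H_\Sigma\sum_{i\in\Omega}\sigma_i . \tag{1}
$$
We fix $T=1/\beta<T_c$ and $H_\Sigma\in\mathbb R$. The dynamics is Glauber or Metropolis, with unit attempt rate per site. Mean passage times then equal those measured in Monte Carlo steps per spin.

Write $M_A=\sum_{i\in A}\sigma_i$. The lifetime $\tau(L,h)$ is the mean time to reach $M_\Lambda\le0$ from all spins $+1$. The switching field for waiting time $t_w$ is $H_{\rm sw}=\inf\{h\ge0:\tau(L,h)\le t_w\}$.

Two barriers enter the results. Let $m$ be the spontaneous magnetization and $\kappa=2\beta m$. Let $\gamma$ be $\beta$ times the surface tension, regarded as a norm on $\mathbb R^2$. It is the support function of the Wulff shape [7]
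$$
W=\{w:\ \cosh w_1+\cosh w_2\le\cosh^2(2\beta J)/\sinh(2\beta J)\}.
$$
Take a boundary arc of length $\ell$, with $1\ll\ell\ll L$ and outer normal tending to $n$. Let $Z^\pm$ be the $h=0$ partition function of the sites within distance $y$ of this arc, with all other spins fixed at $\pm1$. The wall tension is
$$
\Delta(n)=\lim_{y\to\infty}\lim_{\ell\to\infty}\ell^{-1}\ln(Z^+/Z^-). \tag{2}
$$
Lemma 1 shows that it exists. With the Winterbottom shape [8] $W_n=\{w\in W:w\cdot n\le\Delta(n)\}$, and $|\cdot|$ denoting area, set
$$
\Gamma_b=|W|/\kappa,\qquad \Gamma_w=\min_n|W_n|/\kappa .
$$

**Theorem 1.** *Let $h\to0$ with $hL\to\infty$ and $h\ln L\to a\in[0,\infty]$. Then*
$$
h\ln\tau\to\lambda(a)=\max\Big\{\min(\Gamma_w-a,\ \Gamma_b-2a),\ \min(a,\ \Gamma_b/3)\Big\}. \tag{3}
$$

**Theorem 2.** *Let $t_w\to\infty$ with $L/\ln t_w\to\infty$ and $\ln L/\ln t_w\to\alpha\in[0,\infty]$. Then*
$$
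H_{\rm sw}\ln t_w\to
\begin{cases}
\min\Big\{\dfrac{\Gamma_w}{1+\alpha},\ \dfrac{\Gamma_b}{1+2\alpha}\Big\},&\alpha<1,\\[2mm]
\Gamma_b/3,&\alpha>1 .
\end{cases} \tag{4}
$$
*There is also a constant $c>0$ such that $H_{\rm sw}=0$ for $L\le c\ln t_w$.*

The value $\Gamma_b/3$ is the infinite-volume exponent of Schonmann and Shlosman [3]. The barrier $\Gamma_w$ is continuous and nondecreasing in $H_\Sigma$. It equals $0$ for $H_\Sigma\le-3J$ and $\Gamma_b$ for $H_\Sigma\ge3J$. At $H_\Sigma=0$ it equals $\Gamma_b/2$, since $\Delta=0$ and $W=-W$.

Whenever $\Gamma_w>0$, Theorem 2 proves that $H_{\rm sw}$ has a peak as a function of $L$ for long waiting times. What follows the peak depends on the boundary. If $2\Gamma_b/3<\Gamma_w<\Gamma_b$, nucleation moves from the boundary to the bulk at $\alpha=(\Gamma_b-\Gamma_w)/(2\Gamma_w-\Gamma_b)$.

If $\Gamma_w<2\Gamma_b/3$, the limit in Eq. (4) falls to $\Gamma_w/2$ and then jumps *up* to $\Gamma_b/3$. The jump occurs when boundary droplets can no longer cross the grain within the waiting time. For a free boundary the limits at $\alpha=0$, $\alpha\uparrow1$ and $\alpha>1$ are in the ratio $6:3:4$ at every $T<T_c$.

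Reference [1] anticipated a continued decrease to a common large-$L$ value. The common value is confirmed, but for these boundaries it is reached after an undershoot. The minimum lies at $L=t_w^{1+o(1)}$, beyond the sizes simulated there.

We turn to the proofs. We first establish the equilibrium estimates, then the lower bound on $\tau$, and then the upper bound.

For $A\subset\Lambda$, let $\mu^\pm_{A,h}$ and $Z^\pm_{A,h}$ be the Gibbs measure and partition function of Eq. (1) with the spins of $\Lambda\setminus A$ fixed at $\pm1$. Let $\pi$ be the Gibbs measure of the whole grain, and $\delta_+$ the unit mass on the all-plus state. Inequalities between measures refer to stochastic order. An event is *negligible* if its probability is eventually below $e^{-C/h}$ for every $C$.

We add the northeast–southwest diagonals to the lattice, with zero coupling, so that each site occupies a hexagonal cell. A *cluster* is a connected component of minus spins in this triangular lattice. The *wall* is the boundary of the union of the cells of $\Lambda$. Besides the FKG and Griffiths inequalities, we use four standard facts.

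(A) Both dynamics are reversible and attractive, so they preserve the property of having an increasing density with respect to the Gibbs measure. From such an initial law, suppressing updates according to a deterministic schedule increases the law stochastically [9]. To see this for both dynamics, let $\rho_s$ be the density under the schedule, $P_t$ the full semigroup, and $f$ an increasing function. The derivative of $\pi(\rho_sP_{t-s}f)$ is a sum of single-site Dirichlet forms of two increasing functions, and is nonnegative.

(B) Suppose the sites of $A$ can be ordered so that at most $k$ bonds join any initial segment to the rest. For any boundary condition, after time $|A|^Ce^{Ck}$ every transition probability is at least half the Gibbs probability of the final state [10].

(C) In the infinite-volume plus phase at $h=0$, a square $Q$ of side $\ell$ has $M_Q\le(m-\varepsilon)|Q|$ with probability at most $e^{-c(\varepsilon)\ell}$ for large $\ell$ [11].

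(D) For a convex body $\mathcal K$, let $P_{\mathcal K}(X)$ be the integral along the boundary of the convex hull $\operatorname{conv}X$ of the support function of $\mathcal K$ at the outer normal. It is increasing in $X$ and in $\mathcal K$, subadditive on intersecting sets, and comparable to the diameter of $X$. It satisfies [12]
$$
P_{\mathcal K}(\mathcal K)=2|\mathcal K|,\qquad P_{\mathcal K}(X)^2\ge4|\mathcal K|\,|\operatorname{conv}X| . \tag{5}
$$
We abbreviate $P=P_W$ and $P_n=P_{W_n}$.

Zero-field contours are handled by the random-line representation, as developed for wetting by Pfister and Velenik [13]. Put spins $\operatorname{sgn}H_\Sigma$ outside $\Lambda$, and share the coupling $|H_\Sigma|$ equally among the missing bonds of each site of $\Omega$. Give a cell edge the weight $e^{-2\beta J_e}$, where $J_e$ is the coupling across it.

For a graph $G$ of cell edges, let $\Xi_G$ be the total weight of families of disjoint loops in $G$. For a self-avoiding path or loop $\omega$, define
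$$
q_G(\omega)={\rm weight}(\omega)\,\Xi_{G\setminus\omega}/\Xi_G,\qquad g_G(u,v)=\sum_{\omega:u\to v}q_G(\omega).
$$
Endpoints are taken at midpoints of edges. Moving one by an edge changes $g_G$ by a bounded factor. On a simply connected set, $g_G(u,v)$ is the ratio of the partition function whose boundary spins change sign at $u$ and $v$ to the one with uniform boundary spins.

By duality $g_G$ is also a ferromagnetic two-point function. It therefore increases with $G$ and obeys $g_G(u,v)\ge g_G(u,t)g_G(t,v)$. Moreover $q_G(\omega_1\omega_2)=q_G(\omega_1)q_{G\setminus\omega_1}(\omega_2)$, and Griffiths' inequality shows that $q_G(\omega)$ decreases with $G$. Hence paths or loops that visit $t_0,\dots,t_k$ in order, with the $i$th piece in $G_i$, have total weight at most
$$
\prod_ig_{G_i}(t_{i-1},t_i). \tag{6}
$$

If $G$ has no wall edges, then $g_G(u,v)\le Ce^{-\gamma(v-u)}$, because $\gamma$ is the decay rate of the dual correlations [13]. Conversely, suppose $G$ contains a wall-free corridor of sufficient fixed width $y_\varepsilon$ around a convex arc from $u$ to $v$. Supermultiplicativity with steps of a large fixed length gives
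$$
g_G(u,v)\ge c_\varepsilon\exp[-(1+\varepsilon)\times(\gamma\text{-length of the arc})]. \tag{7}
$$

For walls along a lattice axis, the wall tension and the equilibrium droplet are known [13,14]. The circle requires all orientations.

**Lemma 1.** *The limit (2) exists and is continuous in $(n,H_\Sigma)$. It is odd and nondecreasing in $H_\Sigma$, and $|\Delta(n)|\le\gamma(n)$. Let $u,v$ be wall points at distance $O(1/h)$, with normal tending to $n$. Suppose the wall edges of $G$ lie between $u$ and $v$, and that for each fixed $y$ the graph $G$ contains the strip of width $y$ along this arc, except within $O(y)$ of its ends. Then*
$$
g_G(u,v)=\exp[-|\Delta(n)|\,|u-v|+o(1/h)].
$$

*Proof.* Let $g_y$ be the two-point function of the strip of width $y$, and $g_\infty$ that of the whole grain. In both cases keep only the wall edges between $u$ and $v$. By spin reversal, $-\ln g_y(u,v)=|\ln(Z^+/Z^-)|+O_y(1)$.

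Fixing $O(y^2)$ spins cuts the strip. Thus $\ell^{-1}\ln(Z^+/Z^-)$ is, up to $O_y(1/R)$, an average of a function of the local wall pattern over windows of length $R$. The frequencies of these patterns converge:

- For rational $n$, the arc crosses only $o(\ell)$ lattice lines perpendicular to $n$, and between crossings it is a fixed periodic staircase.
- For irrational $n$, the depths of the lattice points below a long, nearly straight piece are equidistributed.

So the inner limit in Eq. (2) exists along every sequence of arcs with normal tending to $n$. It is therefore continuous in $n$.

To remove the cutoff $y$, consider a path contributing to $g_\infty(u,v)$. Mark its maximal pieces without wall edges that leave the strip. By planarity their endpoints $u_i,v_i$ occur in order along the arc. The total weight of such a piece is at most $Ce^{-\gamma(v_i-u_i)}$, and also at most $Ce^{-cy}$. Interpolating between these bounds and using Eq. (7), we bound it for $y\gg y_\varepsilon$ by
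$$
\zeta\,e^{C\varepsilon|v_i-u_i|}g_y(u_i,v_i),\qquad \zeta=C_\varepsilon e^{-c\varepsilon y}.
$$
The unmarked pieces stay in the strip. Apply Eq. (6), combine all factors $g_y$ by supermultiplicativity, and sum over the marked endpoints. The result is
$$
g_y(u,v)\le g_\infty(u,v)\le g_y(u,v)\,e^{C\varepsilon\ell}(1+\sqrt\zeta)^{C\ell}.
$$
Thus the limit $y\to\infty$ is uniform in $n$, and the asymptotics of $g_G$ follows by monotonicity in $G$.

Equation (7) gives $|\Delta|\le\gamma$. The derivative of $\ell^{-1}\ln(Z^+/Z^-)$ in $H_\Sigma$ is nonnegative and bounded, and oddness follows from spin reversal. ∎

For $|H_\Sigma|\ge3J$ the wall weights do not exceed the bulk weights, so $|\Delta|=\gamma$. This gives the values of $\Gamma_w$ quoted above. From now on, $W_n$ is used only when it has positive area.

**Lemma 2.** *Let $D$ have diameter $O(1/h)$ and let $x\in D$. If $D$ does not touch the wall, then under $\mu^+_{D,0}$ the cluster of $x$ has $P\ge p$ with probability at most $e^{-p+o(1/h)}$. If $D$ touches the wall where the normal tends to $n$, the same bound holds with $P_n$.*

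*Proof.* The events are decreasing. We may therefore enlarge $D$ to a square in the first case, and in the second to a half-disc meeting the wall in one arc, with ends $u_*,v_*$. Let $G$ be its graph of cell edges.

Suppose first that the cluster does not touch the wall. Its outer boundary is a loop $\omega$ without wall edges. A given loop has probability at most $q_G(\omega)$. (For $H_\Sigma<0$ there is also an open contour, which contributes the factor $g_{G\setminus\omega}(u_*,v_*)/g_G(u_*,v_*)\le1$.)

Choose boundedly many extreme points of the hull that capture its perimeter within $\varepsilon/h$. They occur in cyclic order on $\omega$, and there are polynomially many choices. Equation (6) gives the bound with $P$, and $P\ge P_n$.

Now suppose the cluster touches the wall. It is then enclosed between a wall arc, with ends $u,v$, and a piece $\omega$ of contour that has no wall edges.

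- For $H_\Sigma\ge0$, take $u,v$ to be the extreme wall points of its outer loop. The rest of that loop uses wall edges only between $u$ and $v$. By Lemma 1 it contributes at most $e^{-\Delta(n)|u-v|+o(1/h)}$.
- For $H_\Sigma<0$, take $\omega$ to be an excursion of the open contour. The remaining pieces and the normalization contribute at most
$$
\frac{g_G(u_*,u)\,g_G(v,v_*)}{g_G(u_*,v_*)}\le\frac1{g_G(u,v)}\le e^{-\Delta(n)|u-v|+o(1/h)}.
$$

In both cases, the probability that $\omega$ passes through given points $t_0,\dots,t_k$, including its ends, is at most
$$
\exp\Big[-\sum_i\gamma(t_i-t_{i-1})-\Delta(n)|u-v|+o(1/h)\Big].
$$
Choose the intermediate points among the extreme points of the enclosed region, as before. The wall arc is within $o(1/h)$ of its chord. The support function of $W_n$ is at most $\gamma$, and equals $\Delta(n)$ in direction $n$. The cost in the exponent is therefore at least $P_n-\varepsilon/h-o(1/h)$. Sum over the points and let $\varepsilon\to0$. ∎

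We next pass to nonzero field and to time-dependent distributions. Let $\nu_0$ be the zero-field Gibbs measure with plus spins fixed along the wall and on a square grid of mesh $\lfloor h^{-1/4}\rfloor$. Let $\nu_t$ be its evolution under the dynamics of Eq. (1).

Call a measure *admissible* if its density with respect to $\pi$ is increasing. The measures $\mu^+_{A,0}$, $\mu^+_{A,h}$ and, by (A), $\nu_t$ are admissible. Attractiveness also gives $\nu_t\le\nu_0$, and every admissible measure dominates $\pi$.

Fixing the grid at $+1$ or $-1$ produces independent boxes with mean magnetization $\pm m+o(1)$. Hoeffding's inequality then shows that, apart from a negligible event,
$$
-m|X|-\varepsilon h^{-2}\le M_X\le m|X|+\varepsilon h^{-2}. \tag{8}
$$
Here $X$ is any region built from boundedly many convex sets of size $O(1/h)$. Both bounds hold under $\nu_t$, uniformly in $t$, and under $\mu^\pm_{A,0}$ and $\mu^\pm_{A,h}$ when $X\subset A$. The lower bound holds for every admissible measure.

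**Lemma 3.** *Fix $K,C,\varepsilon$, and let $A$ be the intersection of $\Lambda$ with a convex set of diameter at most $K/h$. Call a cluster large if its diameter is at least $\delta/h$, with $\delta$ sufficiently small. For every admissible measure the following holds, except with probability $e^{-C/h}$. If the large clusters $\mathcal C_i$ meeting $A$ have total diameter at most $C/h$, then*
$$
M_A\ge m|A|-2m\sum_i|\operatorname{conv}\mathcal C_i|-\varepsilon h^{-2}.
$$

*Proof.* Tile $A$ by squares of side $b/h$, with $b=\delta^{2/3}$. Squares meeting the boundary of $A$ have total area $O(b)h^{-2}$. Squares meeting the hulls have total area at most $\sum_i|\operatorname{conv}\mathcal C_i|+O(b+b^2/\delta)h^{-2}$, and Eq. (8) applies to them.

In any square $Q$, reveal its boundary layer, the clusters within $Q$ attached to that layer, and their neighbors. If no large cluster meets $Q$, the unrevealed set $D$ contains the concentric square $Q'$ obtained by removing a rim of width $2\delta/h$.

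Given the revealed spins and those outside $Q$, the law in $D$ dominates $\mu^+_{D,h}$. The density of that measure with respect to $\mu^+_{D,0}$ is at most $e^{2\beta b^2/h}$. By (C), the event that $Q'\subset D$ and $M_{Q'}\le(m-\varepsilon')|Q'|$ has conditional probability at most
$$
e^{2\beta b^2/h-c(\varepsilon')b/h}\le e^{-c'b/h}. \tag{9}
$$
The probability that more than $\varepsilon'/b^2$ squares have this property is thus at most $2^{O(b^{-2})}e^{-c'\varepsilon'/(bh)}$. Take $\varepsilon'$ small, and then $\delta$ small. ∎

The next lemma is the main step of the lower bound. It replaces the restricted ensemble of Ref. [3] by the monotonicity of the density. Define the free energy of a cluster as
$$
E(\mathcal C)=P_*(\mathcal C)-\kappa h|\operatorname{conv}\mathcal C| .
$$
Here $P_*=P_n$, with the local normal $n$, if $\mathcal C$ touches the wall, and $P_*=P$ otherwise.

**Lemma 4.** *Fix $k,K,S$. Uniformly in $t$ and in the sites $x_1,\dots,x_k$, the $\nu_t$-probability that these sites lie in distinct clusters of diameter at most $K/h$, with $\sum_iE(\mathcal C_i)\ge S/h$, is at most $e^{-(S-o(1))/h}$. Under $\mu^+_{A,0}$ the same bound holds with $P_*$ in place of $E$.*

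*Proof.* Classify each cluster by whether it touches the wall, by the squares of a grid of mesh $\varepsilon/h$ that meet its hull, and by its perimeter to within $\varepsilon/h$. There are boundedly many classes, so fix one for each cluster.

Let $X$ be the union of the squares of $\mathcal C_1$. If $\mathcal C_1$ avoids the wall, remove from $X$ the cells that touch it. Then $|X|\le|\operatorname{conv}\mathcal C_1|+C\varepsilon h^{-2}$. Let $p$ be the lower end of the perimeter class.

Reveal all spins outside $X$, all clusters containing a site outside $X$ or one of $x_2,\dots,x_k$, and the neighbors of these clusters. Call the outcome $\xi$. The unrevealed set $D$ contains $\mathcal C_1$ and has a plus boundary. With $\mu=\mu^+_{D,0}$, the conditional law is proportional to $\rho\,e^{-\beta hM_X}\mu$ for an increasing function $\rho$.

Let $\mathcal A$ be the decreasing event that the cluster of $x_1$ in $D$ has perimeter at least $p$. Put $\bar M=m|X|+\varepsilon h^{-2}$. The FKG inequality gives
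$$
\nu_t(\mathcal A,\ M_X\ge-\bar M\mid\xi)
\le e^{\beta h\bar M}\,\frac{\mu(\mathcal A)\,\mu(\rho)}{\mu(\rho e^{-\beta hM_X})}
=e^{\beta h\bar M}\mu(\mathcal A)\,\nu_t(e^{\beta hM_X}\mid\xi).
$$
The event $\mathcal B$ that the other clusters are distinct and lie in their classes is determined by $\xi$. Sum over $\xi\in\mathcal B$, and use Eq. (8) and Lemma 2. Up to a negligible term, the probability of the whole event is at most
$$
e^{\kappa h|X|-p+(2\beta\varepsilon+o(1))/h}\,\nu_t(\mathcal B).
$$
Iterate, and let $\varepsilon\to0$. Under $\mu^+_{A,0}$ the conditional law is $\mu$ itself, so the volume factor is absent. ∎

We can now prove the lower bound in Theorem 1. The process started from $\nu_0$ lies below the one started from $\delta_+$, so it suffices to study the former. Assume first that $\Gamma_w>0$.

Whenever a spin at $x$ flips to minus, test the resulting cluster. It passes if $P_{\mathcal K}<2|\mathcal K|/(\kappa h)$. Here $\mathcal K=W_n$, with $n$ the radial direction at $x$, if the cluster touches the wall, and $\mathcal K=W$ otherwise.

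Until the first failure, each cluster is contained in one that passed or in a small initial cluster. By (D), it has the following properties:

1. Its diameter is at most $K_0/h$ for a constant $K_0$, and its hull has area at most $|W|/(\kappa h)^2$.
2. If it touches the wall, then $P_n\le(2|W_n|+o(1))/(\kappa h)$.

Let $\varphi_{\mathcal K}(p)=p-\kappa hp^2/(4|\mathcal K|)$ up to its maximum at $p=2|\mathcal K|/(\kappa h)$, and let it equal $|\mathcal K|/(\kappa h)$ beyond. This function is concave and subadditive, and it is nondecreasing in $p$ and in $|\mathcal K|$.

Properties 1 and 2 and Eq. (5) give $E\ge\varphi_W(P)\ge\varphi_{W_n}(P_n)$ for a cluster that does not touch the wall. For one that does, they give $E\ge\varphi_{W_n}(P_n)-o(1/h)$.

The first failing flip merges at most three such clusters. By subadditivity of the perimeter and of $\varphi$, their free energies sum to at least $(\Gamma_b-o(1))/h$ if the merged cluster avoids the wall. Otherwise they sum to at least $(\Gamma_w-o(1))/h$, and $x$ is one of the $O(L/h)$ sites near the wall. Flip rates are at most one, so Lemma 4 bounds the probability of a failure before time $t$ by
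$$
t\big[Le^{-(\Gamma_w-o(1))/h}+L^2e^{-(\Gamma_b-o(1))/h}\big]. \tag{10}
$$

We must also exclude a reversal by many subcritical clusters. Let $B$ be a square of side $K/h$, farther than $2K_0/h$ from the wall. Under property 1, the clusters meeting $B$ satisfy $E\ge cP$.

Given $C$, choose $C'$ large. If the large clusters meeting $B$ have total perimeter above $C'/h$, then boundedly many of them already do. By Lemma 4 this has probability at most $e^{-C/h}$. Otherwise their hulls have total area $O(C'^2h^{-2})$, independently of $K$. For large $K$, Lemma 3 then gives $M_B>m|B|/2+2$, except with probability $e^{-C/h}$.

Integrating the flip rate over time, we find that $M_B$ drops to $m|B|/2$ before time $t$ with probability at most the expression (10) plus $O(t|B|e^{-C/h})$.

Such squares tile all but a vanishing fraction of $\Lambda$. If $t=e^{\lambda'/h}$ with $0<\lambda'<\min(\Gamma_w-a,\Gamma_b-2a)$, the expected fraction of squares that ever drop tends to zero. Hence $M_\Lambda$ stays positive until time $t$ with probability tending to one.

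Now let $\Gamma_w$ be arbitrary, and take $0<\lambda'<\min(a,\Gamma_b/3)$. Influence propagates at finite speed. A square $B$ at distance $\gg t$ from the wall therefore evolves, with probability tending to one, as it would inside a box of side $Ct$ with plus boundary spins. The preceding argument applies to that box without the wall term. It bounds the probability of a drop by $t^3e^{-(\Gamma_b-o(1))/h}+o(1)$, which tends to zero. Since $t\ll L$, this covers almost all squares.

Together with the trivial bound $\tau\ge c$, these two cases give $\liminf h\ln\tau\ge\lambda(a)$.

For the upper bound we build a droplet through nested shapes, following the general plan of Refs. [3,5]. Put
$$
A_r=\Lambda\cap\big(z+(r/h)(W-w)\big).
$$
For a bulk droplet, $z$ is far from the wall, $w=0$ and $\mathcal K=W$. For a wall droplet, $z$ is on the wall with normal tending to $n$, where $|\Delta(n)|<\gamma(n)$. In that case $w$ is an interior point of $W$ with $w\cdot n=\Delta(n)$, and $\mathcal K=W_n$. Changing $O(1)$ sites makes $A_r$ meet the wall in a single arc.

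In both cases $|A_r|=(|\mathcal K|r^2+o(1))h^{-2}$. The droplet free energy is $F(r)/h$, where
$$
F(r)=|\mathcal K|(2r-\kappa r^2),\qquad \max F=F(1/\kappa)=|\mathcal K|/\kappa .
$$

Let $A=A_r$, and define $V=(|A|-M_A/m)/2$. Lemma 3, the zero-field part of Lemma 4, and Eq. (5) give
$$
\mu^+_{A,0}\big(V\ge|\mathcal K|s^2h^{-2}\big)\le e^{-(2|\mathcal K|s-o(1))/h}. \tag{11}
$$
The same argument applies after reversing all spins, with $-\Delta$ in place of $\Delta$. It shows that $M_A=-m|A|+o(h^{-2})$ in probability under $\mu^-_{A,0}$.

The field contributes the weight $e^{-\beta hm|A|}e^{\kappa hV}$. Set $Z_0=Z^+_{A,0}e^{-\beta hm|A|}$, and let $0\le s_1\le s_2\le r$. Summing Eq. (11) over short intervals and using the concavity of $F$, we obtain
$$
Z^+_{A,h}\,\mu^+_{A,h}\big(s_1^2\le h^2V/|\mathcal K|\le s_2^2\big)\le Z_0\,e^{-(\min\{F(s_1),F(s_2)\}-o(1))/h}. \tag{12}
$$
The lower restriction may be dropped if $s_1=0$. By Eq. (8), the upper one may be dropped if $s_2=r$.

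For a bound in the other direction, let $A'=A_{r-\eta}$ and
$$
\theta=\frac{\mu^+_{A,h}(\sigma\equiv-1\text{ on }A')}{\mu^-_{A,h}(\sigma\equiv-1\text{ on }A')}\le1 .
$$
We claim that
$$
\theta\,Z^+_{A,h}\ge Z_0\,e^{-(F(r)+C\eta+o(1))/h}. \tag{13}
$$
The left side equals $Z^-_{A,h}Z^{+-}/Z^{--}$. The last two partition functions belong to the shell $A\setminus A'$, with the indicated outer and inner boundary spins.

At a cost $e^{C\eta/h}$ we remove the field from the shell and fix minus spins at its two ends, or along a radial cut for a bulk droplet. The ratio is then a two-point function, and Eq. (7) bounds it by the $\gamma$-length of the free side of $A$.

Jensen's inequality gives $Z^-_{A,h}\ge Z^-_{A,0}e^{\beta hm|A|-o(1/h)}$. Lemma 1 gives $Z^-_{A,0}=Z^+_{A,0}e^{-\Delta(n)\ell+o(1/h)}$, where $\ell$ is the contact length, which is zero in the bulk. By Eq. (5), the two surface terms sum to $(2|\mathcal K|r+o(1))/h$. This proves Eq. (13).

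**Lemma 5.** *Fix $r>1/\kappa$ and $\varepsilon>0$. Run the dynamics in $A_{r+1}$, with plus spins outside, from any initial state. For every integer $j\ge1$, its law at time $je^{\varepsilon/h}$ is dominated by*
$$
[1-(1-p)^j]\,\mu^+_{A_r,h}+(1-p)^j\delta_+,\qquad p=e^{-(|\mathcal K|/\kappa+\varepsilon)/h}.
$$
*If the spins of $A_{1/\kappa}$ are held at $-1$, one may take $p=e^{-\varepsilon/h}$.*

*Proof.* It suffices to start from $\delta_+$. Choose $0=r_0<\dots<r_N=r$, with mesh at most $\delta$ and with $1/\kappa$ among the $r_k$. Let $\eta\ll\delta/N$.

At stage $k$, update only the shell $A_{r_{k+1}+\eta}\setminus A_{r_k}$, for a time $e^{C\delta/h}$. By (A), this schedule gives an upper bound on the true law. By (B), with the sites ordered by angle, each stage has at least half the transition probabilities of an exact Gibbs resampling of the shell.

Write $\mu^-=\mu^-_{A_{r+1},h}$. Let $\hat\mu_k$ be its marginal on $A_{r_k}$, extended by plus spins, so that $\hat\mu_0=\delta_+$.

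Fix $k$, and write $\mu=\mu^+_{A,h}$ with $A=A_{r_{k+1}+\eta}$ and $A'=A_{r_{k+1}}$. The measure $\mu$ is $\mu^-$ conditioned on an increasing event. Hence the ratio of their marginals on any subset of $A$ is increasing. On $A'$ its minimum, attained at the all-minus state, is at least $\theta$, since $\mu^-\ge\mu^-_{A,h}$.

Let $\xi$ be the configuration on $A_{r_k}$, and $\xi'$ that on $A'\setminus A_{r_k}$. It follows that
$$
\mu(\xi'\mid\xi)\ge\theta\,\psi(\xi)\,\mu^-(\xi'\mid\xi),\qquad \psi(\xi)=\mu^-(\xi)/\mu(\xi),
$$
where $\psi$ is decreasing. Let $f\ge0$ be decreasing, and resample the shell starting from $\hat\mu_k$. By FKG, the resulting mean of $f$ is at least $\theta\,\mu^-(\psi)\,\hat\mu_{k+1}(f)$.

Let $\mathcal B$ be the event $M_{A_{r_k}}\le-m|A_{r_k}|+\varepsilon'h^{-2}$, where $\varepsilon'\to0$ slowly. The statement after Eq. (11), together with Eq. (8), gives $\mu^-(\mathcal B)\ge1/2$. The Cauchy–Schwarz inequality gives
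$$
\mu^-(\psi)\ge\mu^-(\mathcal B)^2/\mu(\mathcal B).
$$
On $\mathcal B$ we have $V\ge|A_{r_k}|-o(h^{-2})$, apart from a negligible event. Equations (12) and (13) therefore yield
$$
\theta\,\mu^-(\psi)\ge\exp\Big\{-\big(\max\{F(r_{k+1})-F(r_k),0\}+C\eta+o(1)\big)/h\Big\}.
$$

Multiply over the stages. The positive increments of $F$ sum to $|\mathcal K|/\kappa$, or to zero if we start at $r_k=1/\kappa$ with the core held at $-1$. Also $\hat\mu_N\le\mu^+_{A_r,h}$.

For small $\delta$ and $\eta$, every decreasing $f\ge0$ thus has mean at least $p\,\mu^+_{A_r,h}(f)$ at time $e^{\varepsilon/h}$. Applying this to $f$ minus its minimum gives the claim for $j=1$. The dynamics preserves domination by $\mu^+_{A_r,h}$, so the general case follows by iteration. ∎

To follow the growth over exponentially long distances we need a quantitative form of the screening of boundary conditions. Results of this kind go back to Ref. [15]. We derive the version that we use.

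**Lemma 6.** *There is $c>0$ such that the following holds for all large $K$ and then all small $h$. In a wall-free square of side $K/h$, the boundary condition changes the mean of the central spin by at most $e^{-cK/h}$.*

*Proof.* Let $A=A_{3/\kappa}$ be a bulk droplet centered at $0$. Let $Q(x)$ be the square of side $K_1/h$ centered at $x$, with $K_1$ so large that $Q(x)\supset A$ for all $x\in A$.

Fix a small $b>0$. Let $p$ be the probability under $\mu^+_{Q(0),h}$ that a nearest-neighbor plus path joins $0$ to sup-distance $\lceil b/h\rceil$. Some endpoint $e$ is reached, within that distance, with probability at least $chp$.

Translates and rotations of this event have at least the same probability under $\mu^+_{A,h}$. Arrange $32$ of them around a square with side vector $8e$. By FKG, with probability at least $(chp)^{32}$ a plus circuit of size $O(b/h)$ surrounds the central square $Q_0$ of side $2b/h$. The exploration leading to Eq. (9) then gives
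$$
\mu^+_{A,h}(M_{Q_0}>0)\ge\tfrac12(chp)^{32}.
$$

On the other hand, $M_{Q_0}>0$ and Eq. (8) force $V\le|A|-|Q_0|/2+o(h^{-2})$. We have $F(3/\kappa)<F(s)$ for every $s\in[0,3/\kappa)$. Equations (12) and (13), with $\eta$ small, thus bound the same probability above by $e^{-c/h}$. Hence $p\le e^{-c'/h}$.

A plus path from the center to the boundary of the square of side $K/h$ produces order $K/K_1$ such events in disjoint squares $Q(x)$. There are polynomially many choices for their centers, and each event has conditional probability at most $p$. So the path has probability at most $e^{-cK/h}$.

If there is no such path, reveal the plus sites connected to the boundary. The remaining region contains the center and has a minus boundary. Comparison with minus boundary conditions on the whole square proves the lemma. ∎

We say that the grain has a *seed* at $z$ if its law is dominated by $\mu^+_{A_R(z),h}$, where $A_R(z)$ is the bulk droplet centered at $z$ and $R$ is a large constant. A seed persists under the dynamics. By Lemma 6, it implies $\langle\sigma_z\rangle\le-m+o(1)$.

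Seeds also spread. Take $R'\gg R$ and a center $z$ such that $A_{R'+1}(z)$ avoids the wall. Couple the following four processes monotonically:

- $X$ is the dynamics in $A_{R'+1}$ with plus spins outside, started from $\mu^+_{A_R,h}$. It dominates the true process.
- $Y$ is the same dynamics with the core $A_{1/\kappa}$ held at $-1$.
- $X^+$ is the stationary dynamics in $A_R$, with plus spins outside.
- $X^-$ is the stationary dynamics in $A_R\setminus A_{1/\kappa}$, with minus spins elsewhere.

Then $X^-\le Y\le X\le X^+$. By Lemma 6 and stationarity, $X^-$ and $X^+$ agree on the boundary layer of $A_{R/2}$ at all times up to $e^{\varepsilon/h}$, except with probability $e^{(\varepsilon-cR)/h}$. On this event $X=Y$ outside $A_{R/2}$.

Apply Lemma 5 to $Y$, with $\varepsilon/3$ in place of $\varepsilon$. At time $e^{\varepsilon/h}$ its law is dominated by $\mu^+_{A_{R'},h}$, up to a negligible error. Consequently, up to the stated error, there is a seed at any prescribed $z'$ with $A_R(z')\subset A_{R'}(z)\setminus A_R(z)$.

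Choose $R$ with $cR>\Gamma_b+2$, take $\varepsilon\le1$, and chain these steps. Let $K_2$ be a large constant, and let $z,x$ be at distance at least $K_2/h$ from the wall, with $|x-z|\le e^{\Gamma_b/h}$. A seed at $z$ then implies
$$
\langle\sigma_x(t)\rangle\le-m+o(1)\quad\text{for all }t\ge C(1+|x-z|)e^{\varepsilon/h}. \tag{14}
$$

It remains to count the opportunities for nucleation. Fixing plus spins between disjoint droplet regions makes their dynamics independent and can only increase the configuration.

For bulk nucleation, put $a'=\min(a,\Gamma_b/3)$. Within distance $\min(L,e^{\Gamma_b/(3h)})$ of any such $x$ there are $e^{(2a'+o(1))/h}$ disjoint bulk regions. By Lemma 5, at time $e^{(\Gamma_b-2a'+3\varepsilon)/h}$ the law is dominated by a mixture of seeds, up to a vanishing error. Equation (14) adds a time $e^{(a'+2\varepsilon)/h}$. Since $a'\le\Gamma_b-2a'$, the resulting exponent is $\max(\Gamma_b-2a,\Gamma_b/3)+O(\varepsilon)$.

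For wall nucleation, suppose that $a<\Gamma_b/3$ and $0<\Gamma_w<\Gamma_b$. Take an arc of angular width $\max\{h,(hL)^{-1/2}\}$ around a minimizing normal. It carries $e^{(a+o(1))/h}$ disjoint wall regions. Choose their radius so large that each contains a bulk droplet $A_R(z)$ with $z$ at distance at least $K_2/h$ from the wall. Lemma 5 and Eq. (14) give the exponent $\max(\Gamma_w-a,a)+O(\varepsilon)$.

If $\Gamma_w=0$, first increase $H_\Sigma$ until $\Gamma_w=\varepsilon$, which can only lengthen the lifetime. If $\Gamma_w=\Gamma_b$ or $a\ge\Gamma_b/3$, the bulk exponent is already at most $\max(\Gamma_w-a,a)$.

At the time $t$ given by either mechanism, $\langle M_\Lambda\rangle\le-(m-o(1))|\Lambda|$. Hence $M_\Lambda\le0$ with probability at least $m/2$. Every initial state lies below the all-plus state, so repetition gives $\tau\le2t/m$. Therefore
$$
\limsup h\ln\tau\le\min\big\{\max(\Gamma_w-a,a),\ \max(\Gamma_b-2a,\Gamma_b/3)\big\}.
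$$
Considering $a\le\Gamma_b/3$ and $a>\Gamma_b/3$ separately shows that the right side equals $\lambda(a)$. This proves Theorem 1.

To obtain Theorem 2, note that $\tau$ is nonincreasing in $h$, and put $h=s/\ln t_w$. Then $a=s\alpha$. By Theorem 1, eventually $\tau<t_w$ if $\lambda(s\alpha)<s$, and $\tau>t_w$ if $\lambda(s\alpha)>s$. For $\alpha\ne1$, the threshold in $s$ between these cases is the right side of Eq. (4).

Finally, at $h=0$ the equilibrium probability of $M_\Lambda\le0$ is at least $e^{-CL}$, by spin reversal. Fact (B) then gives $\tau(L,0)\le e^{C'L}$, which proves the last assertion of Theorem 2.

In summary, the switching of a large circular Ising grain is governed at every subcritical temperature by two equilibrium quantities: the area of the Wulff shape and the smallest area of its Winterbottom truncations. The boundary field determines the single-droplet behavior but does not affect the multidroplet limit. For free, attracting and weakly repelling boundaries, a minimum of the switching field precedes that limit.

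The results concern the leading exponential order. They do not give prefactors, the detailed crossover at $\alpha=1$, or the curve for $L$ of order $\ln t_w$. The height of the peak is therefore only bounded below, by $(\Gamma_w-o(1))/\ln t_w$. Bulk disorder is not treated.
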